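\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\ls}{\lesssim}
\newcommand{\loc}{{\rm loc}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\Coo}{C_0^\infty}
\newcommand{\Lipc}{{\rm Lip}_{\rm c}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
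\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Rough accretive potentials in weighted spaces]{Schr\"odinger operators with rough accretive potentials in weighted spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Schr\"odinger operator with a locally integrable accretive potential becomes m-sectorial after a shift and a multiplication by a unimodular function. This function and the form domain come from a double obstacle problem. As a result, the hypotheses on the multiplier in the theorem of Gerhat and Siegl on Dirichlet realisations in weighted spaces can be dropped, once the modulus of the imaginary part of the potential is replaced by an effective potential. We prove that this replacement is necessary and find the optimal range of constants in the condition on the weight. We also obtain two-sided bounds for the singular values of the resolvent, a necessary and sufficient condition for its compactness, and the domain separation with the optimal constant $\sqrt2$ in place of $2-\sqrt2$.
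\end{abstract}

\maketitle

\section{Introduction}

Consider a Schr\"odinger operator
\[
T=-\Delta+V,\qquad V=V_1+\ii V_2\in L^1_\loc(\Omega),\qquad V_1\ge0,
\]
with Dirichlet boundary conditions on an open set $\Omega\subset\R^d$. It has an m-accretive realisation in $L^2(\Omega)$ by the work of Brezis and Kato \cite{BK}, see also \cite{Ka78}. Their construction does not reveal to what extent $V_2$ is confining, which matters for the compactness of the resolvent and for estimates with exponential weights. Almog and Helffer \cite{AH} gained such information by testing the form with $\Phi f$, where $\Phi$ is a regularisation of $\sgn V_2$. This method of generalised coercivity, developed further in \cite{KRRS}, needs control of the sign changes of $V_2$. The maximal estimates in \cite{HN} need control of derivatives of $V$.

The closest predecessor of this paper is the work of Gerhat and Siegl \cite{GS} on
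\[
T_w=-\nabla\cdot(P\nabla)+V\quad\text{in}\quad L^2_w(\Omega),
\]
where the matrix $P=P_1+\ii P_2$ satisfies $\pm P_2\le C_PP_1$. They assume that there is a function $\Phi:\Omega\to[-1,1]$ for which $|P_1^{1/2}\nabla\Phi|^2$ and $|V_2|-\Phi V_2$ are infinitesimally small, the first pointwise relative to $|V|$ and the second in the sense of forms. For weights with
\begin{equation}\label{GS.w}
\frac{|P_1^{1/2}\nabla w|}{w}\le\kappa V_1^\frac12+\tau|V_2|^\frac12+C_w,
\end{equation}
they prove in \cite[Thm.~2.2]{GS} that $T_w$ is densely defined with non-empty resolvent set if
\begin{equation}\label{GS.ell}
\exists\,\beta\in(0,1/C_P):\qquad\beta\kappa^2+\tau^2<\frac{4\beta}{1+\beta^2}\,\frac{1-\beta C_P}{(1+C_P)^2}.
\end{equation}

Our main observation is that a suitable multiplier always exists, provided one does not insist on the form domain of $-\Delta+|V|$. To explain this, let $P=I$ and $w=1$. Solving a double obstacle problem, we write an arbitrary $V_2\in L^1_\loc(\Omega)$ as
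\begin{equation}\label{intro.dec}
V_2=\mu-\tfrac12\Delta\Phi,\qquad|\Phi|\le1,\qquad\Phi\mu=|\mu|.
\end{equation}
For $f\in\Coo(\Omega)$, the form $\mathbf t$ of $T$ then satisfies
\[
\mathbf t(f,\e^{\ii\Phi}f)=\int_\Omega\e^{-\ii\Phi}\Big(\big|\nabla f+\tfrac\ii2f\nabla\Phi\big|^2+\big(V_1+\tfrac14|\nabla\Phi|^2+\ii\mu\big)|f|^2\Big).
\]
The gradient of $\Phi$, an error term in \cite{AH,GS}, now appears with a favourable sign. The real part of this expression is comparable to the form of $-\Delta+V_1+W$, where $W=|\mu|+\frac18|\nabla\Phi|^2$. We call $W$ an effective potential.

Theorem~\ref{thm:main} establishes the conclusion of \cite[Thm.~2.2]{GS} for all accretive $V\in L^1_\loc(\Omega)$, with $W$ in place of $|V_2|$. It also contains \cite[Thm.~2.2]{GS} itself, with $(1+C_P)^2$ in \eqref{GS.ell} replaced by $1+C_P^2$. This change of constant is elementary, but the resulting range is optimal, see Example~\ref{ex:opt}. Theorem~\ref{thm:unique} shows that no other form domain of Schr\"odinger type can be used, and it characterises the potentials for which the one in \cite{AH,GS} works. Theorem~\ref{thm:sv} gives the order of the singular values of the resolvent. In particular, the sufficient conditions for compactness and Schatten class in \cite[Thm.~2.9]{GS} turn out to be necessary.

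A multiplier with variable phase is also useful for the separation of the operator domain under the condition
\[
|\nabla V|\le\eps|V|^\frac32+C.
\]
For $V\ge0$, the optimal range is $\eps<2$, see \cite{EZ,EG}; for related abstract results with a complex coupling constant see \cite{BO}. For accretive $V$, separation is known if $\eps<2-\sqrt2$, see \cite{SS,GS} and the earlier \cite{BST,KRRS}. Theorem~\ref{thm:sep} and Example~\ref{ex:sep} show that the optimal dimension-independent range is $\eps<\sqrt2$.

Several ingredients are borrowed. Writing an oscillating potential as a divergence goes back at least to \cite{CG}, and Maz'ya and Verbitsky \cite{MV} characterised form boundedness with respect to $-\Delta$ in this way. We construct \eqref{intro.dec} by the penalisation of Lewy and Stampacchia, see \cite[Chap.~IV]{KS}. Testing a form with an isomorphic image of its argument is the idea of \cite{AH}, also known as $\mathsf T$-coercivity \cite{BCZ}. What appears to be new is the use of the obstacle problem to produce the multiplier and the form domain together.

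Section~\ref{sec:results} states the results and Section~\ref{sec:proofs} proves them. In Section~\ref{sec:appl} we derive an explicit compactness criterion in one dimension and analyse rapidly oscillating potentials. Appendix~\ref{app} lists the facts taken from the literature.

\subsection{Notation}

A weight is a positive, locally Lipschitz function $w$ on $\Omega$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$, and $\|f\|_w=\|w^{1/2}f\|$ for the norm of $L^2_w(\Omega)$. The product $\xi\cdot\eta$ on $\C^d$ is bilinear, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $1/0=\infty$. The space of Lipschitz functions with compact support in $\Omega$ is $\Lipc(\Omega)$. Pointwise relations hold almost everywhere. The symbols $\ls$ and $\approx$ denote one-sided and two-sided bounds up to constants. For a bounded operator $B$ in a Hilbert space, we put
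\[
s_n(B):=\inf\big\{\|B|_M\|:M\text{ a closed subspace},\ \operatorname{codim}M<n\big\}.
\]
These numbers tend to zero exactly when $B$ is compact, and then they are its singular values.

\section{Main results}\label{sec:results}

Except in Section~\ref{ssec:sep}, we work under the following hypotheses. They are the conditions on $P$ and $V$ in \cite[Asm.~2.1 (i)--(iii)]{GS}.

\begin{assumption}\label{asm}
Let $\emptyset\ne\Omega\subset\R^d$ be open, let $V=V_1+\ii V_2$ with real $V_j$ and let $P=P_1+\ii P_2$ with Hermitian $P_j$.
\begin{enumerate}[\upshape(i)]
\item \emph{Local integrability}: $V\in L^1_\loc(\Omega)$, $P_1>0$ and $P,P_1^{-1}\in L^1_\loc(\Omega)^{d\times d}$.
\item \emph{Sectoriality}: $\pm P_2\le C_PP_1$ with a constant $C_P\ge0$.
\item \emph{Accretivity}: $V_1\ge0$.
\end{enumerate}
\end{assumption}

We put $|\xi|_P:=|P_1^{1/2}\xi|$ and $c_P:=(1+C_P^2)^{1/2}$. The matrix $P_1^{-1/2}PP_1^{-1/2}$ is normal with eigenvalues in $1+\ii[-C_P,C_P]$, so
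\begin{equation}\label{P.bd}
|P\xi\cdot\ov\eta|\le c_P|\xi|_P|\eta|_P,\qquad\xi,\eta\in\C^d.
\end{equation}
For $0\le U\in L^1_\loc(\Omega)$, let $\cV_w(U)$ be the closure of $\Coo(\Omega)$ in the norm
\begin{equation}\label{norm}
\|f\|_{U,w}^2:=\int_\Omega\big(|\nabla f|_P^2+(U+1)|f|^2\big)w,
\end{equation}
and abbreviate $\|\cdot\|_U:=\|\cdot\|_{U,1}$. The form domain used in \cite{GS} is $\cV_w(|V|)$. The form under consideration is
\[
\mathbf t_w(f,g):=\int_\Omega P\nabla f\cdot\nabla(\ov gw)+Vf\ov gw,\qquad f,g\in\Lipc(\Omega).
\]

\subsection{Effective potential}

To construct the multiplier, we need that
\begin{equation}\label{real}
G:=\tfrac12(P_1+\ov{P_1})\le\Lambda^2P_1
\end{equation}
for some $\Lambda\ge1$. This holds if $P_1$ has real entries, in particular if $P=P^t$. It also holds if $P_1$ is bounded and uniformly positive.

\begin{proposition}[Existence of multiplier]\label{prop:obst}
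Let Assumption~{\rm\ref{asm}} and \eqref{real} hold. Then there exist $\Phi:\Omega\to[-1,1]$ and a real $\mu\in L^1_\loc(\Omega)$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item $\Phi$ is the a.e.~limit of locally Lipschitz functions $\phi_n:\Omega\to[-1,1]$ such that $|\nabla\phi_n|_P$ is bounded in $L^2_\loc(\Omega)$. In particular, $\Phi\in W^{1,1}_\loc(\Omega)$ and $|\nabla\Phi|_P\in L^2_\loc(\Omega)$.
\item With $F:=\frac{c_P}2G\nabla\Phi$, we have
\begin{equation}\label{dec}
V_2=\mu-\nabla\cdot F\quad\text{in }\mathcal D'(\Omega),\qquad\Phi\mu=|\mu|\le|V_2|.
\end{equation}
\end{enumerate}
\end{proposition}

The next definition lets us treat this multiplier and the one assumed in \cite{GS} simultaneously.

\begin{definition}\label{def:W}
A function $W$ is an \emph{effective potential} if it is of one of the following types.
\begin{enumerate}[\upshape(A)]
\item Condition \eqref{real} holds and $W=|\mu|+\frac18|\nabla\Phi|_P^2$, where $\Phi$, $\mu$ are as in Proposition~\ref{prop:obst}. In this case we set $E:=0$.
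\item $W=|V_2|$, and there is $\Phi\in W^{1,1}_\loc(\Omega;[-1,1])$ with $\Phi\cV_1(|V|)\subset\cV_1(|V|)$ such that $E:=|V_2|-\Phi V_2+|\nabla\Phi|_P^2$ satisfies, for every $\eps>0$,
\begin{equation}\label{E.small}
\|E^\frac12f\|^2\le\eps\|f\|_{|V|}^2+C_\eps\|f\|^2,\qquad f\in\Coo(\Omega).
\end{equation}
In this case we set $\mu:=V_2$ and $F:=0$.
\end{enumerate}
We write $\cW_w:=\cV_w(V_1+W)$, $\cW:=\cW_1$ and $\|\cdot\|_\cW:=\|\cdot\|_{V_1+W}$.
\end{definition}

Under \eqref{real}, every accretive $V\in L^1_\loc(\Omega)$ thus has an effective potential of type (A). If $V_2\ge0$, one may take $\Phi=1$ and $W=V_2$. If $P=1$ and $V_2(x)=x^3$ on $\R$, one may take the odd function $\Phi$ with $\Phi'=\frac12(x_0^4-x^4)_+$, where $x_0^5=5/2$. Then $W=|V_2|$ outside $[-x_0,x_0]$.

\subsection{Dirichlet realisation}

For $f\in\cW_w$, we understand $V_2f$ as the distribution
\begin{equation}\label{prod}
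V_2f:=\mu f+F\cdot\nabla f-\nabla\cdot(Ff).
\end{equation}
By Lemma~\ref{lem:form}, this is the continuous extension of the multiplication by $V_2$ from $\Coo(\Omega)$, and it agrees with the pointwise product whenever the latter is locally integrable. We define
\begin{equation}\label{T.def}
\begin{aligned}
\Dom(T_w)&:=\{f\in\cW_w:-\nabla\cdot(P\nabla f)+Vf\in L^2_w(\Omega)\},\\
T_wf&:=-\nabla\cdot(P\nabla f)+Vf.
\end{aligned}
\end{equation}

\begin{theorem}[Dirichlet realisation]\label{thm:main}
Let Assumption~{\rm\ref{asm}} hold, let $W$ be an effective potential and let $\kappa,\tau\ge0$. Assume one of the following.
\begin{enumerate}[\upshape(a)]
\item Either $P=P^t$ or $W$ is of type {\rm(B)}, and
\begin{equation}\label{ell}
\exists\,\beta\in(0,1/C_P):\qquad\beta\kappa^2+\tau^2<\frac{4\beta}{1+\beta^2}\,\frac{1-\beta C_P}{1+C_P^2}.
\end{equation}
\item $W$ is of type {\rm(A)}, $\kappa<2/c_P$ and $\tau\le\tau_0$, where $\tau_0>0$ depends only on $\kappa$, $C_P$ and $\Lambda$.
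\end{enumerate}
Then there is $\eps_0\in(0,1]$, depending only on $\kappa$, $\tau$, $C_P$ and, for type {\rm(A)}, on $\Lambda$, with the following property. Let $w$ be a weight such that
\begin{equation}\label{w.adm}
\frac{|\nabla w|_P}{w}\le\kappa V_1^\frac12+\tau W^\frac12+\varrho,
\end{equation}
where the function $\varrho\ge0$ satisfies $\|\varrho f\|\le\eps_0\|f\|_\cW+C_w\|f\|$ on $\Coo(\Omega)$ with some $C_w\ge0$. Then $T_w$ is closed, its resolvent set is non-empty, and $\Dom(T_w)$ is dense in $\cW_w$ and in $L^2_w(\Omega)$.

Moreover, there are $\beta_0,\la_0>0$ and a function $m$ with $|m|=1$ such that $\ov m(T_w+\la_0)$ is m-sectorial with form domain $\cW_w$. Every $\la$ with $-\Re\la>\beta_0|\Im\la|+\la_0$ lies in $\rho(T_w)$, and
\begin{equation}\label{res}
\|(T_w-\la)^{-1}\|\le\frac{(1+\beta_0^2)^{1/2}}{-\Re\la-\beta_0|\Im\la|-\la_0}.
\end{equation}
\end{theorem}

\begin{remark}
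\begin{enumerate}[\upshape(i),wide]
\item For $P=I$, the theorem applies to every accretive $V\in L^1_\loc(\Omega)$, with the same range of $(\kappa,\tau)$ as in \cite{GS}. For $w=1$, it then yields the realisation of Brezis and Kato, see Proposition~\ref{prop:BK}.
\item The theorem contains \cite[Thm.~2.2]{GS}, which corresponds to type (B), $\varrho=C_w$ and the stronger condition \eqref{GS.ell}. Indeed, the weighted version of \eqref{E.small} follows from \cite[Asm.~2.1 (iv), (v)]{GS}, the invariance of $\cV_w(|V|)$ under $\Phi$ is \cite[Lem.~3.4]{GS}, and Lemma~\ref{lem:V}~(iii) removes the weight from both. We list the invariance explicitly in (B) because approximation by smooth functions is delicate for degenerate $P$. It is evident if $\Phi$ is locally Lipschitz or if $P$ and $P_1^{-1}$ are locally bounded.
\item For non-symmetric $P$ and type (A), case (b) gives the full range of $\kappa$ allowed by \eqref{ell}. We obtain only small $\tau$ in this case.
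\end{enumerate}
\end{remark}

\begin{example}[Optimality of \eqref{ell}]\label{ex:opt}
Let $\kappa,\tau,C_P\ge0$ be any numbers for which \eqref{ell} fails. We construct an operator which satisfies the other hypotheses in case (a) and for which every $\la\in\C$ is an eigenvalue.

Let $\Omega=\R$ and $P=1-\ii C_P=c_P\e^{-\ii\gamma}$ with $\gamma\in[0,\pi/2)$. We claim that there is $z=z_1+\ii z_2$ with $z_1,z_2\ge0$ and
\begin{equation}\label{z}
0<2\Re\sqrt{z/P}\le\nu:=\kappa\sqrt{z_1}+\tau\sqrt{z_2}.
\end{equation}
If $\tau=0$, then $\kappa\ge2/c_P$ and $z=\ov P$ works. Let $\tau>0$. With $\beta=\tan\theta$, the failure of \eqref{ell} means that
\[
J(\theta):=\frac{n(\theta)}{\cos(\theta+\gamma)}\ge\frac4{c_P},\qquad n(\theta):=\frac{\kappa^2}{\cos\theta}+\frac{\tau^2}{\sin\theta},\qquad0<\theta<\frac\pi2-\gamma.
\]
Since $J$ blows up at both endpoints, it has a critical point $\theta$. Put $z_1=\kappa^2/\cos^2\theta$ and $z_2=\tau^2/\sin^2\theta$. Then $\nu=n(\theta)$ and $\e^{-\ii\theta}z=n(\theta)-\ii n'(\theta)=J(\theta)\e^{\ii(\theta+\gamma)}$. Hence $2\Re\sqrt{z/P}=2\nu(c_PJ(\theta))^{-1/2}\le\nu$, which is \eqref{z}.

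Now take $V(x)=zx^2$ and $w(x)=\exp(-\nu x^2/2-|x|)$. Then $W=V_2$ is of both types, with $\Phi=1$, and \eqref{w.adm} holds with $\varrho=1$. By the asymptotics of parabolic cylinder functions \cite{Si}, every solution of $-Pu''+Vu=\la u$ obeys
\[
|u(x)|+|u'(x)|\ls\langle x\rangle^N\exp\big(\tfrac12x^2\Re\sqrt{z/P}\big)
\]
for some $N$. By \eqref{z} and a cut-off, $u\in\cW_w$, and so $u\in\ker(T_w-\la)$.
\end{example}

\subsection{Uniqueness of form domain}

The pair $(\Phi,\mu)$ need not be unique. The space $\cW$, however, is determined by $P$ and $V$.

\begin{theorem}[Uniqueness of form domain]\label{thm:unique}
Let Assumption~{\rm\ref{asm}} hold, let $W$ be of type {\rm(A)} and let $0\le U\in L^1_\loc(\Omega)$. Then $\mathbf t_1$ is bounded with respect to $\|\cdot\|_U$ if and only if $\|f\|_\cW\ls\|f\|_U$ on $\Coo(\Omega)$. In that case, the following are equivalent.
\begin{enumerate}[\upshape(i)]
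\item $\cV_1(U)=\cW$ with equivalent norms.
\item For some $\la\in\C$, the form $\mathbf t_1-\la$ is generalised coercive on $\cV_1(U)$, see \eqref{gc}, where $\Phi_1,\Phi_2$ are multiplications by bounded functions.
\item For some $\la\in\C$, the form $\mathbf t_1-\la$ induces an isomorphism $\cV_1(U)\to\cV_1(U)^*$.
\end{enumerate}
\end{theorem}

For $U=|V|$, this says that generalised coercivity on the form domain of \cite{AH,GS} holds, after a shift, if and only if
\begin{equation}\label{crit}
\||V_2|^\frac12f\|\ls\|f\|_\cW,\qquad f\in\Coo(\Omega).
\end{equation}
No smallness is involved here. Under \eqref{crit}, the conclusion of \cite[Thm.~2.2]{GS} holds without any change for the weights \eqref{GS.w} with $\kappa<2/c_P$ and $\tau$ small. To see this, take $\varrho=\tau|V_2|^{1/2}+C_w$ in Theorem~\ref{thm:main} and note that $\cW_w=\cV_w(|V|)$ by Lemma~\ref{lem:V}~(iii). Without \eqref{crit}, the operator defined in \cite{GS} need not be closed, see Section~\ref{ssec:osc}.

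\subsection{Singular values of resolvent}

Let $L$ be the self-adjoint operator in $L^2(\Omega)$ associated with the closed form $\|\cdot\|_\cW^2$. It is the Dirichlet realisation of $-\nabla\cdot(P_1\nabla)+V_1+W+1$.

\begin{theorem}[Singular values of resolvent]\label{thm:sv}
Under the assumptions of Theorem~{\rm\ref{thm:main}}, for each $\la\in\rho(T_w)$,
\[
s_n\big((T_w-\la)^{-1}\big)\approx s_n(L^{-1}),\qquad n\in\N.
\]
In particular, $(T_w-\la)^{-1}$ is compact, or belongs to a given Schatten or weak Schatten class, if and only if the same is true of $L^{-1}$.
\end{theorem}

\subsection{Domain and graph norm separation}\label{ssec:sep}

The hypotheses in this section are those of \cite[Asm.~2.15]{GS}.

\begin{assumption}\label{asm:sep}
\begin{enumerate}[\upshape(i)]
\item \emph{Regularity and ellipticity}: $P\in W^{1,\infty}(\Omega)^{d\times d}$, $P_1\ge\delta_P>0$, and $V$, $\nabla V$ are bounded on bounded subsets of $\Omega$.
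\item \emph{Relative accretivity}: the Hermitian part of $\ov VP$ is non-negative.
\item \emph{Gradient bounds}: $V$ and the weight $w$ satisfy, with $\eps_V,\eps_w,C\ge0$,
\[
\max\{|\nabla V|_P,|\nabla|V||_P\}\le\eps_V|V|^\frac32+C,\qquad\frac{|\nabla w|_P}w\le\eps_w|V|^\frac12+C.
\]
\end{enumerate}
\end{assumption}

Here $\pm P_2\le C_PP_1$ holds with some $C_P\le\delta_P^{-1}\|P_2\|_{L^\infty}$. As in \cite{GS}, the operator $T_w$ is given by \eqref{T.def} with $\cV_w(|V|)$ in place of $\cW_w$ and with the pointwise product $Vf$.

\begin{theorem}[Separation]\label{thm:sep}
Let Assumption~{\rm\ref{asm:sep}} hold with $\eps_V+\eps_w<\sqrt2/c_P$. Then
\begin{equation}\label{sep}
\|\nabla\cdot(P\nabla f)\|_w+\|Vf\|_w\ls\|T_wf\|_w+\|f\|_w,\qquad f\in\Dom(T_w).
\end{equation}
\end{theorem}

In \cite[Thm.~2.16]{GS}, this is proved for $\eps_V+\eps_w<(2-\sqrt2)/(1+\delta_P^{-1}\|P_2\|_{L^\infty})$.

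\begin{example}[Optimality of $\sqrt2$]\label{ex:sep}
Let $\Omega=\R^2$, $P=I$, $w=1$, $x_n=(3n,0)$ and
\[
V=2\ii\,p^{-2},\qquad p(x):=\inf_{n\in\N}\max\{|x-x_n|,\e^{-3n}\}.
\]
Since $p$ is positive and $1$-Lipschitz, Assumption~\ref{asm:sep} holds with $\eps_V=\sqrt2$ and $\eps_w=0$. Fix $0\ne\eta\in\Coo((-2,-1))$ and put $f_n=r^{1+\ii}\eta(n^{-1}\log r)$, where $r=|x-x_n|$. On the support of $f_n$ we have $V=(1+\ii)^2r^{-2}$, and therefore
\[
T_1f_n=-r^{-1+\ii}\big(2(1+\ii)n^{-1}\eta'+n^{-2}\eta''\big)(n^{-1}\log r).
\]
Thus $\|T_1f_n\|^2\ls1/n$ and $\|f_n\|\to0$, while $\|Vf_n\|^2\approx n$. So \eqref{sep} fails.
\end{example}

\section{Proofs and lemmas}\label{sec:proofs}

\subsection{Form domain}

For $M>0$, let $\pi_M(z):=z\min\{1,M/|z|\}$. This is the $1$-Lipschitz projection of $\C$ onto the disc of radius $M$.

\begin{lemma}[Properties of $\cV_w(U)$]\label{lem:V}
Let Assumption~{\rm\ref{asm}} hold and let $0\le U\in L^1_\loc(\Omega)$.
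\begin{enumerate}[\upshape(i)]
\item If $\{f_n\}$ is bounded in $\cV_w(U)$ and $f_n\to f$ a.e., then $f\in\cV_w(U)$ and $f_n\rightharpoonup f$.
\item If \eqref{real} holds and $f\in\cV_w(U)$, then $\pi_M(f)\in\cV_w(U)$ and $\|\pi_M(f)\|_{U,w}\le\sqrt2\Lambda\|f\|_{U,w}$.
\item Let $|\nabla w|_P/w\le CU^{1/2}+\varrho$, where $\|\varrho f\|\le\|f\|_U+C\|f\|$ on $\Coo(\Omega)$. Then $w^{1/2}:\cV_w(U)\to\cV_1(U)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every weak limit point of $\{f_n\}$ is also one in $L^2_w(\Omega)$, so it equals $f$.

(ii) Let $f\in\Coo(\Omega)$. Since $G$ is real and $P_1\le2G$,
\[
|\nabla\pi_M(f)|_P^2\le2|G^\frac12\nabla\pi_M(f)|^2\le2|G^\frac12\nabla f|^2\le2\Lambda^2|\nabla f|_P^2.
\]
The general case follows by approximation and (i).

(iii) The bound on $\varrho$ extends to $\cV_1(U)$ by Fatou's lemma. The map $u\mapsto f=w^{1/2}u$ is a bijection of $\Lipc(\Omega)$, and $w^{1/2}\nabla u=\nabla f-af$ with
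\begin{equation}\label{a}
a:=\frac{\nabla w}{2w}.
\end{equation}
Consequently,
\[
\big|\|f\|_U-\|u\|_{U,w}\big|\le\||a|_Pf\|\le C\|(U+1)^\frac12f\|+\tfrac12\|f\|_U.
\]
As $\|(U+1)^{1/2}f\|$ is bounded by each of $\|f\|_U$ and $\|u\|_{U,w}$, these two norms are comparable.
\end{proof}

\begin{lemma}[Form of $T_w$]\label{lem:form}
Let Assumption~{\rm\ref{asm}} hold, let $W$ be an effective potential and let \eqref{w.adm} hold with $\eps_0\le1$.
\begin{enumerate}[\upshape(i)]
\item The distribution \eqref{prod} depends continuously on $f\in\cW_w$. It equals the pointwise product if the latter is in $L^1_\loc(\Omega)$.
\item With $a$ from \eqref{a}, the form
\[
\mathbf s(f,g):=\int_\Omega P(\nabla f-af)\cdot\ov{(\nabla g+ag)}+(V_1+\ii\mu)f\ov g+\ii F\cdot(\ov g\nabla f+f\nabla\ov g)
\]
is bounded on $\cW$. The associated operator in $L^2(\Omega)$ is $S:=w^{1/2}T_ww^{-1/2}$.
\item For every $\psi\in C^1([-1,1])$, the multiplication by $\psi(\Phi)$ is bounded on $\cW$.
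\end{enumerate}
\end{lemma}

\begin{proof}
For real vectors $\eta$, we have $G\eta\cdot\eta=|\eta|_P^2$, and \eqref{real} gives $|P_1^{-1/2}G\eta|\le\Lambda|\eta|_P$. Hence, for both types,
\begin{equation}\label{F.bd}
|\mu|\le W,\qquad|P_1^{-\frac12}F|^2\ls W.
\end{equation}

(i) By \eqref{F.bd} and $P_1^{1/2}\in L^2_\loc$, the maps sending $f$ to $\mu f$, $F\cdot\nabla f$ and $Ff$ are continuous from $\cW_w$ to $L^1_\loc$. The second claim is trivial for type (B). For type (A), mollification shows that \eqref{dec} may be tested with functions in $\Lipc(\Omega)$, which proves the claim for $f\in\Lipc(\Omega)$. For general $f$, let $\Coo(\Omega)\ni f_n\to f$ in $\cW_w$ and a.e. By Lemma~\ref{lem:V}, $\pi_M(f_n)\rightharpoonup\pi_M(f)$ as $n\to\infty$ and $\pi_M(f)\rightharpoonup f$ as $M\to\infty$. In both limits, the pointwise products with $V_2$ converge in $L^1_\loc$ by dominated convergence.

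(ii) Boundedness follows from \eqref{P.bd}, \eqref{F.bd} and $\||a|_Pf\|\ls\|f\|_\cW$. On $\Lipc(\Omega)$ we have $\mathbf t_w(f,g)=\mathbf s(w^{1/2}f,w^{1/2}g)$, so $\mathbf t_w$ extends boundedly to $\cW_w$ by Lemma~\ref{lem:V}~(iii). For $f\in\cW_w$, the distribution in \eqref{T.def} is $u_0-\nabla\cdot u_1$, where
\[
u_0=(V_1+\ii\mu)f+\ii F\cdot\nabla f,\qquad u_1=P\nabla f+\ii Ff
\]
depend continuously on $f$ in $L^1_\loc$. By continuity,
\[
\mathbf t_w(f,g)=\int_\Omega u_0\ov gw+u_1\cdot\nabla(\ov gw),\qquad g\in\Lipc(\Omega).
\]
Let $\eta\in L^2_w(\Omega)$. Since $w\Lipc(\Omega)=\Lipc(\Omega)$, mollification shows that $u_0-\nabla\cdot u_1=\eta$ if and only if $\mathbf t_w(f,g)=\int\eta\ov gw$ for all $g\in\Lipc(\Omega)$, or equivalently for all $g\in\cW_w$. Thus $T_w$ is associated with $\mathbf t_w$, and $S$ with $\mathbf s$.

(iii) For both types, $\||\nabla\Phi|_Pf\|\ls\|f\|_\cW$. The chain rule therefore gives
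\begin{equation}\label{chain}
\|\psi(\Phi)f\|_{V_1+W}\ls\|\psi\|_{C^1}\|f\|_\cW,\qquad f\in\Coo(\Omega),
\end{equation}
and it remains to show that $\psi(\Phi)f\in\cW$. For $\psi(t)=t$, this is assumed in (B). In (A) it follows from Lemma~\ref{lem:V}~(i) applied to $\phi_nf$. Hence $\Phi$, and every polynomial in $\Phi$, is bounded on $\cW$. Polynomials are dense in $C^1([-1,1])$, so \eqref{chain} yields the claim.
\end{proof}

\subsection{Obstacle problem}

\begin{proof}[Proof of Proposition~{\rm\ref{prop:obst}}]
We begin with an observation. Suppose that $u_n\in W^{1,1}_\loc(\Omega;[-1,1])$ converge a.e.~to $\Phi$ and that $|\nabla u_n|_P$ is bounded in $L^2_\loc$. Since $P_1^{-1/2}\in L^2_\loc$, every weak limit point $X$ of $P_1^{1/2}\nabla u_n$ satisfies $\nabla\Phi=P_1^{-1/2}X$. Hence $\Phi\in W^{1,1}_\loc(\Omega)$ and
\begin{equation}\label{weak}
P_1^\frac12\nabla u_n\rightharpoonup P_1^\frac12\nabla\Phi\quad\text{in }L^2_\loc.
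\end{equation}
In particular, the second sentence in (i) follows from the first.

Let $k:=c_P/2$ and let $\cX$ be the closure of $\Coo(\Omega;\R)$ in $\cV_1(0)$. As in Lemma~\ref{lem:V}, the real Hilbert space $\cX$ is stable under a.e.~limits of bounded sequences, and hence under composition with Lipschitz maps $\R\to\R$ that vanish at $0$. Put
\[
v_n:=V_2\mathbf 1_{\{|V_2|\le n,\,|x|\le n\}},\qquad\zeta_n(t):=\min\{1,n(1-t)_+\},\qquad Z_n(t):=\int_0^t\zeta_n.
\]
Here $v_n\in L^2(\Omega)$, and $Z_n$ is concave and $1$-Lipschitz. So the functional
\[
u\mapsto\int_\Omega\frac k2|\nabla u|_P^2+\frac{u^2}{2n}-|v_n|Z_n(u\sgn v_n)
\]
is convex, continuous and coercive on $\cX$. Its minimiser $u_n$ satisfies
\begin{equation}\label{EL}
\int_\Omega kG\nabla u_n\cdot\nabla\varphi+\frac{u_n\varphi}n=\int_\Omega(v_n-\mu_n)\varphi,\qquad\varphi\in\cX,
\end{equation}
where $\mu_n:=v_n(1-\zeta_n(u_n\sgn v_n))$.

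The function $v_n-\mu_n$ is non-positive where $u_n>1$ and non-negative where $u_n<-1$. Testing \eqref{EL} with $(\pm u_n-1)_+$ thus gives $|u_n|\le1$. Moreover, $\mu_n=\sigma_nV_2$ with $0\le\sigma_n\le1$, and $\mu_n$ vanishes unless $u_n\sgn V_2>1-1/n$. Therefore
\begin{equation}\label{contact}
\big|u_n\sigma_nV_2-\sigma_n|V_2|\big|\le|V_2|/n.
\end{equation}

Let $\eta\in\Coo(\Omega;\R)$. Truncating smooth approximations of $u_n$ with $\pi_1$ shows that $\eta^2u_n\in\cX$. Testing \eqref{EL} with this function, we get
\[
k\|\eta|\nabla u_n|_P\|^2\le\int_\Omega|V_2|\eta^2+2k\|\eta|\nabla u_n|_P\|\,\||\nabla\eta|_P\|.
\]
Hence $|\nabla u_n|_P$ is bounded in $L^2_\loc$, and so $u_n$ is bounded in $W^{1,1}_\loc$. Along a subsequence, $u_n\to\Phi$ a.e.~and $\sigma_n\to\sigma$ weakly-$*$ in $L^\infty$, with $0\le\sigma\le1$. Put $\mu:=\sigma V_2$. By \eqref{weak}, we may pass to the limit in \eqref{EL} for $\varphi\in\Coo(\Omega;\R)$. This gives the first relation in \eqref{dec}, and the second follows from \eqref{contact}.

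Finally, choose $\psi_n\in\Coo(\Omega;\R)$ with $\|\psi_n-u_n\|_\cX\le1/n$ and set $\phi_n:=\pi_1(\psi_n)$. Then $|\phi_n-u_n|\le|\psi_n-u_n|$ and $|\nabla\phi_n|_P\le|\nabla\psi_n|_P$. So a subsequence of $\{\phi_n\}$ satisfies (i).
\end{proof}

\begin{lemma}[Upper bound for $W$]\label{lem:W}
If $W$ is of type {\rm(A)}, then, with $K=K(C_P,\Lambda)$,
\[
\|W^\frac12f\|^2\le\int_\Omega\Phi V_2|f|^2+K\||\nabla f|_P\|^2,\qquad f\in\Coo(\Omega).
\]
\end{lemma}

\begin{proof}
Test \eqref{dec} with $\phi_n|f|^2$ and use \eqref{weak} for $\{\phi_n\}$. In the limit,
\[
\int_\Omega\Phi V_2|f|^2=\int_\Omega\Big(|\mu|+\frac{c_P}2|\nabla\Phi|_P^2\Big)|f|^2+\int_\Omega\Phi F\cdot\nabla|f|^2.
\]
The last integrand is at most $c_P\Lambda|\nabla\Phi|_P|f||\nabla f|_P$ in modulus. Since $c_P/2>1/8$, Young's inequality gives the claim.
\end{proof}

\subsection{Weighted coercivity}

For $\beta\in(0,1/C_P)$, we use the notation
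\[
q:=(1+\beta^2)^{-\frac12},\quad s:=\beta q,\quad h:=q(1-\beta C_P),\quad\theta:=\arcsin(s\Phi),\quad m:=\e^{\ii\theta}.
\]
Then $\cos\theta\ge q$ and $|\sin\theta|\le s$. By Lemma~\ref{lem:form}~(iii), the multiplication by $m$ is an automorphism of $\cW$.

\begin{proposition}[Coercivity of $\mathbf s$]\label{prop:coer}
In the cases {\rm(a)} and {\rm(b)} of Theorem~{\rm\ref{thm:main}}, the constants $\tau_0$, $\eps_0$ and $\beta$ can be chosen such that, for every weight with \eqref{w.adm} and some $\delta,C>0$,
\[
\Re\mathbf s(f,mf)\ge\delta\|f\|_\cW^2-C\|f\|^2,\qquad f\in\cW.
\]
\end{proposition}

\begin{proof}
By continuity, it suffices to consider $f\in\Coo(\Omega)$. Write $c=c_P$ and
\[
\xi:=\nabla f-af,\qquad r:=\frac s{2\cos\theta}\in\Big[\frac s2,\frac\beta2\Big],\qquad b:=\tfrac12\nabla\theta=r\nabla\Phi.
\]
Let $Q:=\e^{-\ii\theta}P$. Its Hermitian part $H=P_1\cos\theta+P_2\sin\theta$ satisfies $H\ge hP_1$, so \eqref{P.bd} gives
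\begin{equation}\label{Q.bd}
|H^{-\frac12}Q^*\eta|^2\le c^2h^{-1}|\eta|_P^2,\qquad\eta\in\C^d.
\end{equation}
We have $\nabla(mf)+amf=m(\xi+2(a+\ii b)f)$ and
\[
\Re\big(\ii F\cdot\nabla(\ov m|f|^2)\big)=(sF\cdot\nabla\Phi+2\sin\theta\,F\cdot a)|f|^2+2\sin\theta\,\Re(\ov fF\cdot\xi).
\]
Completing the square in $\xi$, we obtain the identity
\begin{equation}\label{id}
\Re\mathbf s(f,mf)=\int_\Omega|H^\frac12\xi+fH^{-\frac12}Z|^2+(V_1\cos\theta+s\Phi\mu+D)|f|^2,
\end{equation}
where
\[
Z:=Q^*(a+\ii b)+F\sin\theta,\qquad D:=sF\cdot\nabla\Phi+2\sin\theta\,F\cdot a-|H^{-\frac12}Z|^2.
\]

Put $N:=V_1+\beta W$. In Steps 1--3 we show that, with constants $\Gamma$ and $K$,
\begin{equation}\label{claim}
V_1\cos\theta+s\Phi\mu+D\ge qN-\Gamma|a|_P^2-KE,\qquad\Gamma\Big(\kappa^2+\frac{\tau^2}\beta\Big)<4q.
\end{equation}
For $\Gamma=c^2/h$, the second inequality is precisely the one in \eqref{ell}. For type (A) we have $\Phi\mu=|\mu|$, so the first inequality follows from
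\begin{equation}\label{D}
D\ge\tfrac s8|\nabla\Phi|_P^2-\Gamma|a|_P^2.
\end{equation}

\emph{Step 1: case {\rm(a)}, type {\rm(B)}.} Take $\beta$ from \eqref{ell}. We have $s\Phi\mu\ge sW-E$, and \eqref{Q.bd} gives $D\ge-c^2h^{-1}(|a|_P+\frac\beta2E^{1/2})^2$. By Young's inequality, \eqref{claim} holds with $\Gamma$ slightly larger than $c^2/h$.

\emph{Step 2: case {\rm(a)}, type {\rm(A)}.} The inequality in \eqref{ell} can be written as
\[
\kappa^2\frac{1+\beta^2}{1-\beta C_P}+\tau^2\frac{1+\beta^2}{\beta(1-\beta C_P)}<\frac4{c^2}.
\]
The first fraction is increasing in $\beta$, and the second is minimal at $\beta=1/(c+C_P)$. So we may assume $\beta\le1/(c+C_P)$. Then $c\beta\le1$ and
\[
c^2s^2=\frac{c^2}{1+\beta^{-2}}\le\frac{c^2}{2c^2+2cC_P}\le\frac12.
\]

Since $P=P^t$, the matrices $P_1=G$ and $P_2$ are real and symmetric. At a fixed point of $\Omega$, choose a real orthogonal $O$ with $O^tP_1^{-1/2}P_2P_1^{-1/2}O=\operatorname{diag}(t_j)$, where $|t_j|\le C_P$. Let $a_j$ and $g_j$ be the components of the real vectors $O^tP_1^{1/2}a$ and $O^tP_1^{1/2}\nabla\Phi$. Put
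\[
h_j:=\cos\theta+t_j\sin\theta\in[h,c],\qquad l_j:=\sin\theta-t_j\cos\theta.
\]
Then $|H^{-1/2}Z|^2=\sum_j|Z_j|^2/h_j$, where $Z_j=(h_j+\ii l_j)(a_j+\ii rg_j)+\frac c2g_j\sin\theta$. We compute
\[
|Z_j|^2=(1+t_j^2)(a_j^2+r^2g_j^2)+cg_j(h_ja_j-rl_jg_j)\sin\theta+\tfrac{c^2}4g_j^2\sin^2\theta.
\]
The products $a_jg_j$ cancel in $D$. Using $s=2r\cos\theta$ and $h_j\cos\theta+l_j\sin\theta=1$, we find
\[
D=\sum_{j=1}^d\frac{cr-(1+t_j^2)r^2-\frac{c^2}4\sin^2\theta}{h_j}\,g_j^2-\sum_{j=1}^d\frac{1+t_j^2}{h_j}\,a_j^2.
\]
Now $cs/2\le cr\le1/2$, and $y-y^2$ is increasing on $[0,1/2]$. So the numerators in the first sum are at least
\[
cr-(cr)^2-\frac{c^2s^2}4\ge\frac{cs}2(1-cs)\ge\frac{cs}8.
\]
This proves \eqref{D} with $\Gamma=c^2/h$.

\emph{Step 3: case {\rm(b)}.} Let $\beta\le1/(2c)$, so that $h\ge1/3$ and $s\ge\beta/2$. The constants $K_j$ below depend only on $C_P$ and $\Lambda$. We have $F\cdot\nabla\Phi\ge\frac12|\nabla\Phi|_P^2$ and $|H^{-1/2}(Z-Q^*a)|\le K_1\beta|\nabla\Phi|_P$. Together with \eqref{Q.bd}, this gives
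\[
D\ge\big(\tfrac s2-K_1^2\beta^2\big)|\nabla\Phi|_P^2-K_2\beta|a|_P|\nabla\Phi|_P-c^2h^{-1}|a|_P^2.
\]
For small $\beta$, Young's inequality yields \eqref{D} with $\Gamma=c^2/h+K_3\beta$. As $\beta\to0$, we have $\Gamma\to c^2$ and $q\to1$. Since $c\kappa<2$, we can first fix $\beta$ with $\Gamma\kappa^2<4q$, and then $\tau_0>0$ such that \eqref{claim} holds for $\tau\le\tau_0$.

\emph{Step 4: conclusion.} The positive constants $\delta_1$, $\delta$ and $K$ in this step depend only on $\kappa$, $\tau$, $C_P$ and, for type (A), on $\Lambda$. By \eqref{w.adm} and the Cauchy--Schwarz inequality,
\[
2|a|_P\le(\kappa^2+\tau^2/\beta)^\frac12N^\frac12+\varrho.
\]
Hence \eqref{claim} implies
\[
V_1\cos\theta+s\Phi\mu+D\ge\delta_1N-K(\varrho^2+E).
\]
Moreover, $|a|_P^2+|H^{-1/2}Z|^2\le K(N+\varrho^2+E)$, and so
\[
|\nabla f|_P^2\le K|H^\frac12\xi+fH^{-\frac12}Z|^2+K(N+\varrho^2+E)|f|^2.
\]
We insert the first of these two estimates and a small multiple of the second into \eqref{id}. This gives
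\[
\Re\mathbf s(f,mf)\ge3\delta\|f\|_\cW^2-K\int_\Omega(\varrho^2+E+1)|f|^2.
\]
It remains to choose $\eps_0\le1$ with $2K\eps_0^2\le\delta$ and, for type (B), to apply \eqref{E.small} with $\eps=\delta/K$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
With the constants from Proposition~\ref{prop:coer}, put $\beta_0:=\beta$ and $\la_0:=C/q$. Suppose that $\ell:=-\Re\la-\beta|\Im\la|-\la_0\ge0$. Then $\Re(-\la\ov m)\ge q(\ell+\la_0)$. Hence the bounded form
\begin{equation}\label{form.a}
\mathbf a(f,g):=\mathbf s(f,mg)-\la\langle f,mg\rangle,\qquad f,g\in\cW,
\end{equation}
satisfies $\Re\mathbf a(f,f)\ge\delta\|f\|_\cW^2+q\ell\|f\|^2$. The associated operator $A$ is m-sectorial and boundedly invertible, its domain is dense in $\cW$, and $q\ell\|A^{-1}\|\le1$. Since $m$ is unitary on $L^2(\Omega)$ and an automorphism of $\cW$, we have $A=\ov m(S-\la)$. All claims now follow from Lemma~\ref{lem:form}~(ii) and Lemma~\ref{lem:V}~(iii).
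\end{proof}

\subsection{Uniqueness of form domain}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:unique}}]
If $\|f\|_\cW\ls\|f\|_U$, then $\mathbf t_1$ is bounded by Lemma~\ref{lem:form}~(ii). Conversely, let $\mathbf t_1$ be bounded with respect to $\|\cdot\|_U$. By \eqref{P.bd}, so is the form $\int Vf\ov g$, and therefore so are its real and imaginary parts $\int V_jf\ov g$. Let $f\in\Coo(\Omega)$. By Lemma~\ref{lem:V}~(i), $\phi_nf\rightharpoonup\Phi f$ in $\cV_1(U)$. Hence
\[
\Big|\int_\Omega\Phi V_2|f|^2\Big|\ls\|f\|_U\|\Phi f\|_U\ls\|f\|_U\big(\|f\|_U+\|W^\frac12f\|\big).
\]
Since $\|W^{1/2}f\|<\infty$, Lemma~\ref{lem:W} gives $\|W^{1/2}f\|\ls\|f\|_U$, and thus $\|f\|_\cW\ls\|f\|_U$.

(i)$\Rightarrow$(ii). The proof of Theorem~\ref{thm:main} with $w=1$ and $\kappa=\tau=0$ gives $|(\mathbf t_1+\la_0)(f,mf)|\gtrsim\|f\|_\cW^2$. Replacing $f$ by $\ov mf$, we see that \eqref{gc} holds with $\Phi_1=\ov m$ and $\Phi_2=m$.

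(ii)$\Rightarrow$(iii). This is \cite[Thm.~2.1]{AH}.

(iii)$\Rightarrow$(i). For $f\in\Coo(\Omega)$, taking suprema over $0\ne g\in\Coo(\Omega)$,
\[
\|f\|_U\ls\sup_g\frac{|(\mathbf t_1-\la)(f,g)|}{\|g\|_U}\ls\|f\|_\cW\sup_g\frac{\|g\|_\cW}{\|g\|_U}\ls\|f\|_\cW.\qedhere
\]
\end{proof}

\subsection{Singular values}

The following argument is an operator version of a known comparison for sectorial matrices, cf.~\cite{DL}.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:sv}}]
By the resolvent identity, any two resolvents of $T_w$ differ by a bounded factor. So it suffices to take $\la=-\la_0$. Then $s_n((T_w-\la)^{-1})=s_n(A^{-1})$, where $A$ is associated with \eqref{form.a}. Note also that $s_n(L^{-1})=s_n(L^{-1/2})^2$.

Let $g\in L^2(\Omega)$ and $f=A^{-1}g$. The coercivity and boundedness of $\mathbf a$ give
\[
\delta\|L^\frac12f\|^2\le\|g\|\|f\|,\qquad\|L^{-\frac12}g\|=\sup_{0\ne v\in\cW}\frac{|\mathbf a(f,v)|}{\|v\|_\cW}\ls\|L^\frac12f\|.
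\]
Thus $\|L^{-1/2}g\|^2\ls\|g\|\|A^{-1}g\|$, which implies $s_n(L^{-1/2})^2\ls s_n(A^{-1})$.

For the reverse bound, let $M$ be closed with $\operatorname{codim}M<n$ and put $t:=\|L^{-1/2}|_M\|$. The preimage $M'$ of $M$ under the bounded operator $L^{1/2}A^{-1}$ is closed and has codimension less than $n$. For $g\in M'$,
\[
\|f\|^2\le t^2\|L^\frac12f\|^2\le\delta^{-1}t^2\|g\|\|f\|.
\]
Hence $s_n(A^{-1})\le\delta^{-1}s_n(L^{-1/2})^2$.
\end{proof}

\subsection{Graph norm separation}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:sep}}]
Write $V=|V|\e^{\ii\alpha}$ with $\alpha\in(-\pi,\pi]$, and $\alpha=0$ where $V=0$. Assumption~\ref{asm:sep}~(ii) forces $|\alpha|\le\pi/2+\arctan C_P$. So $\chi:=\cos(\alpha/2)$ is bounded below by a positive constant. We use the multiplier
\[
\Theta:=1+|V|\e^{\ii\alpha/2}=1+\frac{|V|+V}{2\chi}.
\]
It is a Lipschitz function of $V$, because $V$ takes values in a closed sector of half-angle less than $\pi$. Almost everywhere,
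\[
\nabla\Theta=\tfrac12\e^{\ii\alpha/2}\big(\nabla|V|+\e^{-\ii\alpha}\nabla V\big).
\]
With $\eps:=\eps_V+\eps_w$, it follows that
\[
B:=\Big|\nabla\Theta+\Theta\frac{\nabla w}w\Big|_P\le\eps|V|^\frac32+C'(1+|V|).
\]
Furthermore, the Hermitian part of $\ov\Theta P$ is at least $(1+|V|/(2\chi))P_1$, and $\Re(\ov\Theta V)\ge\chi|V|^2-|V|$.

Let $f\in\Dom(T_w)$ have bounded support. Since $P$ is bounded and $\Theta$, $\nabla\Theta$ are bounded on bounded sets, we have $\Theta f\in\cV_w(|V|)$. As in Lemma~\ref{lem:form}~(ii), $\mathbf t_w$ is bounded on this space and $T_w$ is associated with it. By \eqref{P.bd} and Young's inequality,
\begin{align*}
\Re\int_\Omega(T_wf)\ov{\Theta f}w&\ge\int_\Omega\Big[\Big(1+\frac{|V|}{2\chi}\Big)|\nabla f|_P^2-c_PB|\nabla f|_P|f|+(\chi|V|^2-|V|)|f|^2\Big]w\\
&\ge\int_\Omega\Big[\chi|V|^2-|V|-\frac{c_P^2B^2}{4+2|V|/\chi}\Big]|f|^2w.
\end{align*}
The last bracket is at least $\chi(1-c_P^2\eps^2/2)|V|^2-C''(1+|V|^{3/2})$. Since $c_P\eps<\sqrt2$, we obtain
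\[
\|Vf\|_w^2\ls\|T_wf\|_w(\|Vf\|_w+\|f\|_w)+\|f\|_w^2,
\]
and hence $\|Vf\|_w\ls\|T_wf\|_w+\|f\|_w$. Functions with bounded support are dense in $\Dom(T_w)$ in the graph norm, see Appendix~\ref{app}. So the bound extends to $\Dom(T_w)$ by Fatou's lemma. Finally, $\nabla\cdot(P\nabla f)=Vf-T_wf$ gives \eqref{sep}.
\end{proof}

\section{Applications and examples}\label{sec:appl}

In this section, $P=I$, the effective potential is of type (A), and $T:=T_1$.

\subsection{Compactness of the resolvent of the m-accretive realisation}

\begin{proposition}\label{prop:BK}
For every accretive $V\in L^1_\loc(\Omega)$, the operator $T$ is the closure of the Brezis--Kato operator $T_{\rm BK}$ in \eqref{BK}.
\end{proposition}

\begin{proof}
Let $\la>0$ be large, $0\ne g\in L^2(\Omega)\cap L^\infty(\Omega)$, $f=(T+\la)^{-1}g$ and $M=\|g\|_{L^\infty}/\la$. By Lemma~\ref{lem:V}, $v:=f-\pi_M(f)\in\cW$. Since $f\ov v\ge0$, the terms with $\mu$ and $F$ in $\mathbf s(f,v)$ are purely imaginary. Since $|\nabla\pi_M(f)|\le|\nabla f|$, we have $\Re(\nabla f\cdot\nabla\ov v)\ge0$. Therefore
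\[
\la\int_\Omega|f|(|f|-M)_+\le\Re\langle g,v\rangle\le\la M\int_\Omega(|f|-M)_+<\infty,
\]
which forces $|f|\le M$. By Lemma~\ref{lem:form}~(i), $f\in\Dom(T_{\rm BK})$ and $T_{\rm BK}f=Tf$. Such $f$ form a core of $T$, so $T\subset\ov{T_{\rm BK}}$. Both operators have $-\la$ in their resolvent set, so they coincide.
\end{proof}

By Theorem~\ref{thm:sv}, the compactness of the resolvent of $\ov{T_{\rm BK}}$ is thus decided, in any dimension, by the criteria of Molchanov \cite{Mo} and Maz'ya and Shubin \cite{MS} applied to $V_1+W$. One cannot use $|V|$ instead, as Tumanov \cite{T1} showed. In one dimension, $W$ can be eliminated from the criterion. Conditions in terms of a primitive of $V$, like the one below, are due to Tumanov \cite{T2}, who studies them together with sectoriality. The point here is the sufficiency for all accretive potentials.

\begin{corollary}
Let $V\in L^1_\loc(\R)$ with $\Re V\ge0$, let $Y$ be a primitive of $V$ and put $\omega(I):=\min_{z\in\C}\int_I|Y-z|^2$. Then $T$ has compact resolvent if and only if, for every $\ell>0$,
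\[
\omega\big((x,x+\ell)\big)\to\infty,\qquad|x|\to\infty.
\]
\end{corollary}

\begin{proof}
Put $\nu(I):=\int_I(V_1+W)$. By Theorem~\ref{thm:sv} and Molchanov's criterion, the claim holds with $\nu$ in place of $\omega$. We compare the two on intervals $I$ of length $\ell$.

By \eqref{dec}, $Y+\ii F$ is a primitive of $V_1+\ii\mu$. Since $F^2\le2W$, this gives $\omega(I)\le2\ell\nu(I)^2+4\nu(I)$.

Conversely, let $\eta\in\Coo(I;[0,1])$ be a translate of a fixed function, equal to $1$ on the middle half $I'$ of $I$. Put $X:=\|(V_1+W)^{1/2}\eta\|$. By Lemma~\ref{lem:W} and an integration by parts, with the minimising $z$,
\[
X^2\le-\Re\int_I(Y-z)\big((1-\ii\Phi)\eta^2\big)'+C_\ell\le C_\ell'\big(\omega(I)^\frac12(X+1)+1\big).
\]
Hence $\nu(I')\le X^2\le C_\ell''(\omega(I)+1)$.
\end{proof}

\subsection{Rapidly oscillating imaginary potentials}\label{ssec:osc}

The space $\cW$ can be found without solving the obstacle problem. We illustrate this for $\Omega=\R^d$ and
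\[
V(x)=\ii|x|^\alpha\sin|x|^\gamma,\qquad\alpha>0,\qquad\gamma\ge1+\alpha/2.
\]

\begin{proposition}
Let $\sigma:=2(\alpha+1-\gamma)_+\in[0,\alpha]$ and $U(x):=|x|^\sigma$. Then $\cW=\cV_1(U)$. For $w=\exp(t\langle x\rangle^{1+\sigma/2})$ with small $|t|$, the operator $T_w$ has non-empty resolvent set and, for $\la\in\rho(T_w)$,
\[
s_n\big((T_w-\la)^{-1}\big)\approx n^{-\frac{2\sigma}{d(\sigma+2)}},\qquad n\in\N.
\]
In particular, the resolvent is compact if and only if $\gamma<\alpha+1$.
\end{proposition}

\begin{proof}
Let $r=|x|$, and let $\eta$ be a smooth function which vanishes near $0$ and equals $1$ for $r\ge1$. The field $F_1:=\gamma^{-1}\eta\,r^{\alpha-\gamma}\cos(r^\gamma)\,x$ satisfies
\[
|F_1|^2+|V_2+\nabla\cdot F_1|\ls\langle x\rangle^\sigma.
\]
An integration by parts shows that $\mathbf t_1$ is bounded with respect to $\|\cdot\|_U$. So $\|f\|_\cW\ls\|f\|_U$ by Theorem~\ref{thm:unique}.

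The reverse bound is trivial for $\sigma=0$. For $\sigma>0$, put
\[
\Psi:=2\eta\,r^{\sigma-\alpha}\sin(r^\gamma),\qquad F_2:=(2\gamma)^{-1}\eta\,r^{\sigma-\gamma}\sin(2r^\gamma)\,x.
\]
Since $\sigma\le\alpha\le2(\gamma-1)$, we have
\[
|\Psi|\ls1,\qquad|\nabla\Psi|+|F_2|\ls\langle x\rangle^{\sigma/2},\qquad\Psi V_2+\nabla\cdot F_2\ge\tfrac12r^\sigma-C.
\]
We integrate the last inequality against $|f|^2$, where $f\in\Coo(\R^d)$. By \eqref{dec} and \eqref{F.bd},
\begin{align*}
\tfrac12\|U^\frac12f\|^2-C\|f\|^2&\le\int\mu\Psi|f|^2+F\cdot\nabla(\Psi|f|^2)-F_2\cdot\nabla|f|^2\\
&\ls\|f\|_\cW^2+\|f\|_\cW\|f\|_U.
\end{align*}
Hence $\|f\|_U\ls\|f\|_\cW$.

Theorems~\ref{thm:main} and~\ref{thm:sv} now apply with $\kappa=\tau=0$ and $\varrho=|\nabla w|/w\ls|t|\langle x\rangle^{\sigma/2}$. By Dirichlet--Neumann bracketing, the $n$-th min-max value of $-\Delta+U+1$ is of order $n^{2\sigma/(d(\sigma+2))}$. The same holds for $L$, since the two forms are comparable.
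\end{proof}

If $\gamma>1+\alpha/2$, then $\sigma<\alpha$, and translates of a fixed test function violate \eqref{crit}. By Theorem~\ref{thm:unique}, no multiplier makes the form generalised coercive on $\cV_1(|V|)$. So these potentials are not covered by \cite{GS}.

For $d=1$ and $\gamma\ge\alpha+1$, the conclusion of \cite[Thm.~2.2]{GS} fails as well. The operator defined there for $w=1$ is the restriction $T'$ of $T$ to $\Dom(T)\cap\cV_1(|V|)$. Its domain contains the compactly supported elements of $\Dom(T)$, which form a core of $T$ by a cut-off in $\cW=H^1(\R)$. If $T'$ were closed, then $\Dom(T)\subset\cV_1(|V|)$, continuously by the closed graph theorem. But $\cV_1(|V|)$ is compactly embedded in $L^2(\R)$ by Molchanov's criterion, while the resolvent of $T$ is not compact. Thus $T'$ is not closed and its resolvent set is empty.

\appendix

\section{Used known results}\label{app}

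\subsection{Forms}

Let a Hilbert space $\cV$ be densely and continuously embedded in a Hilbert space $\mathcal H$, and let $\mathbf a$ be a bounded form on $\cV$. If $\Re\mathbf a(f,f)\gtrsim\|f\|_\cV^2$, then the associated operator in $\mathcal H$ is m-sectorial and boundedly invertible, and its domain is dense in $\cV$ \cite[Thm.~VI.2.1]{Ka}.

The form is called generalised coercive if there are bounded operators $\Phi_1,\Phi_2$ on $\cV$ with
\begin{equation}\label{gc}
|\mathbf a(f,f)|+|\mathbf a(\Phi_1f,f)|\gtrsim\|f\|_\cV^2,\qquad|\mathbf a(f,f)|+|\mathbf a(f,\Phi_2f)|\gtrsim\|f\|_\cV^2.
\end{equation}
In this case, $f\mapsto\mathbf a(f,\cdot)$ is an isomorphism of $\cV$ onto its antidual $\cV^*$ \cite[Thm.~2.1]{AH}.

\subsection{Weighted spaces}

Let $P$ be as in Assumption~\ref{asm}~(i). The functions in $W^{1,1}_\loc(\Omega)$ with finite norm \eqref{norm} form a Hilbert space. Its closed subspace $\cV_w(U)$ contains $\Lipc(\Omega)$, and elements of $\Lipc(\Omega)$ are approximated in it by their mollifications \cite[Lem.~3.1, 3.2]{GS}. Under Assumption~\ref{asm:sep}~(i), the elements of $\Dom(T_w)$ with bounded support are dense in $\Dom(T_w)$ in the graph norm \cite[Lem.~3.15]{GS}.

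\subsection{Schr\"odinger operators in $L^2$}

Let $V\in L^1_\loc(\Omega)$ with $\Re V\ge0$. The operator $T_{\rm BK}=-\Delta+V$ on
\begin{equation}\label{BK}
\Dom(T_{\rm BK})=\{f\in H^1_0(\Omega):Vf\in L^1_\loc(\Omega),\ -\Delta f+Vf\in L^2(\Omega)\}
\end{equation}
is closable, and its closure is m-accretive \cite{BK}.

For $0\le U\in L^1_\loc(\R)$, Molchanov's criterion \cite{Mo} states that $-\partial_x^2+U$ has compact resolvent if and only if $\int_x^{x+\ell}U\to\infty$ as $|x|\to\infty$ for every $\ell>0$.

\end{document}
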